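\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Ga}{\mathbf{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\sep}{^{\mathrm{sep}}}
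\newcommand{\reg}{_{\mathrm{reg}}}

\title{On Picard varieties of normal varieties over imperfect fields\\ and Jacobians of regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic groups which are Picard varieties of normal projective varieties over a field $k$ of characteristic $p$ with $[k:k^p]\geq p^2$. They are precisely the smooth connected commutative groups which contain no torus. The same groups are precisely the smooth connected subgroups of Jacobians of regular projective curves, which answers a question of Overkamp in the negative. As an application, we show that Conjecture I of Bosch--L\"utkebohmert--Raynaud on N\'eron lft-models, which holds for Jacobians of geometrically reduced curves, fails for Jacobians of regular curves.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
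Let $k$ be a field and let $X$ be a normal projective $k$-scheme with $\Gamma(X,\Og_X)=k$. The \emph{Picard variety} $P(X)$ is the largest smooth connected closed subgroup of $\Pic_{X/k}$. For a curve, it is the Jacobian $\Pic^0_{X/k}$. In this article we ask which algebraic groups arise in this way.

If $k$ is perfect, the answer is classical: one obtains exactly the Abelian varieties. Affine parts then appear only when normality is dropped. They were described by Geisser \cite{Gei}, and Brion \cite{Bri} studied which of them can be prescribed. Over an imperfect field, $P(X)$ may have unipotent subgroups. These are, however, restricted by the following known result.

\begin{proposition}[{\cite[Proposition 2.32]{Ov1} for curves; cf.\ \cite{Ach,Ros2}}]\label{known}
If $X$ is geometrically reduced, then $P(X)$ has no non-trivial unirational subgroup.
\end{proposition}

Overkamp \cite{Ov1} built on this to describe the structure of Jacobians of geometrically reduced curves, and to prove for these Jacobians the two conjectures of \cite[Chapter 10.3]{BLR}. Conjecture I predicts that a smooth commutative group containing no $\Ga$ has a N\'eron lft-model over an excellent Dedekind scheme. For general groups it holds if the residue fields are perfect and fails otherwise \cite{OS,Ov3}, so Jacobians appear to be an exceptionally well-behaved class.

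Overkamp asked whether geometric reducedness can be removed from his results. In particular, he asked whether the Jacobian of every regular proper curve is free of unirational subgroups, or at least of split unipotent ones \cite[Section 4.4, Question 1]{Ov1}. If $[k:k^p]\leq p$, then $X$ is automatically geometrically reduced, and he settled this case in \cite{Ov2}. For the remaining fields, the closest work we know of is Schr\"oer's study of regular genus-one curves \cite{Sch1,Sch2}. We shall see that over all of these fields only one restriction survives.

\begin{theorem}[Theorem \ref{main}]\label{mainInt}
Let $k$ be a field of characteristic $p>0$ with $[k:k^p]\geq p^2$, and let $G$ be a smooth connected commutative algebraic group over $k$. The following are equivalent:
\begin{itemize}
\item[(i)] $G\cong P(X)$ for a normal projective $k$-scheme $X$ with $\Gamma(X,\Og_X)=k$;
\item[(ii)] $G$ contains no non-trivial torus.
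\end{itemize}
Moreover, $X$ can be chosen so that $P(X')\cong G$ for every normal projective $X'$ mapping birationally onto $X$.
\end{theorem}

Thus $\Ga$, the Witt groups, all commutative wound unipotent groups and all pseudo-Abelian varieties are Picard varieties of normal varieties. By Proposition \ref{known}, the hypothesis on $k$ cannot be weakened. The last assertion shows that the groups do not come from singularities of $X$: they persist on any projective resolution. For curves we obtain

\begin{theorem}[Theorem \ref{curves}]\label{curvesInt}
Let $k$ and $G$ be as in Theorem \ref{mainInt}. Then $G$ is a closed subgroup of the Jacobian of a regular projective curve $C$ with $\Gamma(C,\Og_C)=k$ if and only if $G$ contains no non-trivial torus. In that case, if $[k:k^p]<\infty$ and $G$ contains no $\Ga$, one can arrange that $\Pic^0_{C/k}$ contains no $\Ga$.
\end{theorem}

Both parts of Overkamp's question therefore have a negative answer over every field with $[k:k^p]\geq p^2$. Combining Theorem \ref{curvesInt} with \cite{OS}, we deduce

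\begin{corollary}[Corollary \ref{neron}]\label{neronInt}
Let $S$ be a connected excellent Dedekind scheme of characteristic $p$ with infinitely many closed points, whose function field $k$ satisfies $p<[k:k^p]<\infty$. There is a regular projective curve over $k$ whose Jacobian contains no $\Ga$, and has a N\'eron lft-model over every local ring of $S$, but has none over $S$.
\end{corollary}

The new groups come from the Brauer group. If $X$ has no separable point, a morphism $T\to\Pic_{X/k}$ need not be given by a line bundle. The obstruction is a class in $\Br(T)$ which dies on $T\times X$, and $\Br(\A^1_k)$ is large when $k$ is imperfect. We construct $X$ as a tower of regular hypersurfaces whose equations force prescribed classes to die. Most of the work lies in showing that the Picard group acquires nothing else. For $p=3$, the simplest of these hypersurfaces is the cubic $tx^3+t^2y^3=sz^3$, with $s,t$ $p$-independent, whose Jacobian is $\Ga$.

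We use three older ideas. The first is Samuel's computation of class groups by logarithmic derivatives \cite{Sam}. The second is Kato's method of detecting Brauer classes by poles of differential forms \cite{Kat}. The third is Rosengarten's description of $\Ext^2(\Ga,\Gm)$ in terms of differential forms \cite[Section 2.7]{Ros1}.

\subsection{Notation and conventions}
\begin{itemize}
\item Fields have characteristic $p>0$ and group schemes are commutative. We write $\Ext^i_F$ for Yoneda's Ext in the category of commutative group schemes of finite type over a field $F$, and $\delta$ for the boundary maps $\Ext^1\to\Ext^2$. The source of an \emph{\'etale isogeny} need not be connected.
\item Differential forms are absolute unless indicated otherwise. We write $Z^1$ for the closed $1$-forms and $\Car$ for the Cartier operator.
\item A \emph{function field} over $k$ is a finitely generated extension $L$ in which $k$ is algebraically closed. A \emph{model} of $L$ is a normal projective $k$-scheme $X$ with function field $L$. If $F/k$ is separable, then $X_F$ is normal and integral. We write $LF$ for its function field and $\Cl(X_F)\supseteq\Pic(X_F)$ for its class group.
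\item A \emph{test field} is a separably closed field $K$ which is separable (not necessarily algebraic) over $k$. We have $\Br(K)=0$, and hence $\Pic_{X/k}(K)=\Pic(X_K)$.
\item We put $q:=p$ if $p$ is odd, and $q:=4$ if $p=2$.
\end{itemize}

\section{Extensions of unipotent groups and Brauer classes}
Throughout this section, $F$ is a field.

\subsection{Symbols}
For $b\in F^\times$, let $\kappa_b$ be the extension of $\Z/p^n$ by $\Gm$ in which a lift of $1$ has $p^n$-th power $b$. Its restriction to the subgroup $\Z/p$ is again $\kappa_b$. Given a homomorphism $w\colon H\to W_n$ to the Witt group, let $H_w\to H$ be the pull-back of the Artin--Schreier--Witt isogeny. Its kernel is $\Z/p^n$, and we put
$$[w,b):=\delta\kappa_b\in\Ext^2_F(H,\Gm).$$
This symbol is additive in $w$. It is unchanged when $w$ is composed with the Frobenius or with $V\colon W_n\to W_{n+1}$.

A $2$-extension of $H$ by $\Gm$ has a class in $H^2(H,\Gm)$, obtained by applying two boundary maps to the tautological point of $H$. This class is \emph{primitive}: its pull-back under addition is the sum of its pull-backs under the two projections. For $n=1$, the class of $[x,b)$ is that of a cyclic algebra, which we also denote by $[x,b)$. If $O$ is a polynomial ring over a field, the exact sequence $0\to\Gm/p\to Z^1\xrightarrow{1-\Car}\Omega^1\to0$ of \'etale sheaves gives
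\begin{equation}\label{brauerforms}
\Br(O)[p]\cong\Omega^1_O/(1-\Car)Z^1_O,\qquad [x,b)\mapsto x\dlog b,
\end{equation}
up to a universal sign (cf.\ \cite[Section 9.2]{GS}).

\begin{lemma}\label{witt}
Let $H'\subseteq H$ be unipotent algebraic groups and let $x\in\Hom(H',\Ga)$. For suitable $n$ and $e$, the homomorphism $V^{n-1}x^{p^e}\colon H'\to W_n$ extends to $H$.
\end{lemma}
\begin{proof}
Over the perfect closure of $F$, the functor $\varinjlim\Hom(-,W_n)$ is exact on unipotent groups \cite[V, \S1.4]{DG}. Hence $V^{n-1}x$ extends over $F^{1/p^e}$ for some $n$ and $e$. The composite of this extension with the $e$-th power of the Frobenius is defined over $F$.
\end{proof}

\subsection{Generators for $\Ext^2$}
\begin{proposition}\label{ext}
(i) The map $\Ext^2_F(\Ga^d,\Gm)\to\Br(\A^d_F)$ is injective.\\
(ii) Every primitive class in $\Br(F[u])[p]$ is represented by a form $\sum_e u^{p^e}\eta_e$ with $\eta_e\in\Omega^1_F$.\\
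(iii) If $U$ is a smooth connected group killed by $p$, then $\Ext^2_F(U,\Gm)$ is generated by the symbols $[x,b)$ with $x\in\Hom(U,\Ga)$ and $b\in F^\times$.
\end{proposition}
\begin{proof}
Let $U$ be smooth, connected and unipotent, and let $\xi\in\Ext^2_F(U,\Gm)$. For a finite purely inseparable extension $F'/F$, put $D':=\Res_{F'/F}\Gm$ and $R':=D'/\Gm$. The group $R'$ is unipotent. We first show that, for suitable $F'$, there is an extension $E$ of $U$ by $R'$ with $\xi=-\delta D'$.

Write $\xi=\delta\cS$, where $0\to N\to M\to U\to0$ is exact and $\cS\in\Ext^1(N,\Gm)$. For large $m$ we have $p^mU=0$ and $p^mM=p^{2m}M$, so $M[p^m]$ surjects onto $U$. We may thus assume that $M$ is affine. Over the perfect closure, $M$ and $N$ are products of one and the same group of multiplicative type with unipotent groups, and the latter have no non-trivial extensions by $\Gm$. Hence $\cS$ extends to an extension $\mathcal T$ of $M_{F'}$ by $\Gm$ for some $F'$.

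The pull-back of $\Res_{F'/F}\mathcal T$ to $M$ is an extension $\mathcal T'$ of $M$ by $D'$ which contains $\cS$. Put $E:=\mathcal T'/\cS$. Then $\mathcal T'/\Gm=M\times_UE$, so the class $(\cS,D')\in\Ext^1(N\times R',\Gm)$ extends to $M\times_UE$. This gives $\delta\cS+\delta D'=0$, as claimed.

(i) Let $U=\Ga^d$. If the Brauer class of $\xi$ vanishes, the $R'$-torsor $E$ lifts to a $D'$-torsor, which is trivial because $\Pic(\A^d_{F'})=0$. So $E$ is given by a cocycle $\A^{2d}\to R'$. Any such morphism lifts to $D'$ and is therefore constant. Hence $E$ splits and $\xi=0$.

(ii) Grade forms by giving $u$ and $du$ degree $1$. The operator $\Car$ divides degrees by $p$, so for a closed form $\theta$ of positive degree, $(1-\Car)\theta$ has the same top part as $\theta$. Let $\omega$ represent a primitive class, with top part $\omega_n=u^n\eta+cu^{n-1}du$, where $n>0$. Applying the previous remark in $F[u,v]$, we see that $\omega_n(u+v)-\omega_n(u)-\omega_n(v)$ is closed. In other words, the form
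$$d\omega_n=u^nd\eta+u^{n-1}du\wedge(n\eta-dc)$$
is primitive. If $n$ is not a power of $p$, this forces $d\omega_n=0$. If $n=p^e>1$, it forces $dc=0$, so $\omega_n-u^n\eta$ is closed. If $n=1$, then $\omega_1-u(\eta-dc)$ is exact.

A closed form has the same class as its image under $\Car$, which has smaller degree. After subtracting a form of the required kind, we conclude by induction on $n$. A primitive class of degree $0$ vanishes.

(iii) We first show that, for split unipotent $W$, the group $\Ext^2(W,\Gm)$ is generated by symbols $[w,b)$. For $W=\Ga$ this follows from (i) and (ii). In general, choose $\Ga\subseteq W$ with split quotient. By Lemma \ref{witt}, each symbol $[x,b)$ on $\Ga$ is the restriction of a symbol on $W$. A class which vanishes on $\Ga$ comes from $W/\Ga$, so the claim follows by induction.

Now embed the group $E$ constructed above in a product $W'$ of Witt groups \cite[V, \S1.2]{DG}. Then $U=E/R'$ is a subgroup of the split group $W:=W'/R'$, and $\xi$ is the restriction of a class on $W$. Hence $\xi$ is a sum of symbols $[w,b)$ with $w\colon U\to W_n$. As $U$ is reduced and killed by $p$, each $w$ has the form $V^{n-1}x$.
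\end{proof}

\subsection{A pole estimate}
Fix $t\in F\setminus F^p$ and put $\tau:=t^{1/p}$. For an $F$-algebra $O$, write $O[\tau]:=O\otimes_FF(\tau)$. Let $\vartheta$ be the $O$-linear derivation of $O[\tau]$ with $\vartheta\tau=\tau$. Then $\varepsilon:=1-\vartheta^{p-1}\colon O[\tau]\to O$ extracts the coefficient of $\tau^0$. Define the additive map
$$\Psi\colon O[\tau]\to O,\qquad\Psi(\lambda):=\lambda^p-\varepsilon(\lambda).$$
With $D:=\Res_{F(\tau)/F}\Gm$, the sequence
$$0\to\Gm\to D\xrightarrow{\,z\mapsto\vartheta z/z\,}\Res_{F(\tau)/F}\Ga\xrightarrow{\ \Psi\ }\Ga\to0$$
is exact in the \'etale topology (see \cite[VI.5]{Oes}). Put $R:=\ker\Psi=D/\Gm$. We obtain an exact sequence
\begin{equation}\label{samuel}
O[\tau]^\times\to R(O)\to\Pic(O)\to\Pic(O[\tau]).
\end{equation}
On $O\subseteq O[\tau]$, the map $\Psi$ is $y\mapsto y^p-y$, and the restriction of $D$ to $\Z/p\subseteq R$ is $\kappa_t$. The $2$-extension above therefore represents $[\mathrm{id},t)$. In particular, for $g\in F$,
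\begin{equation}\label{norm}
[g,t)=0\text{ in }\Br(F)\iff g\in\Psi(F(\tau)).
\end{equation}

\begin{lemma}\label{pole}
Let $|\cdot|$ be the negative of a discrete valuation on $F$, that is, a pole order. Let $\partial$ and $\theta$ be derivations of $F$ with $\partial t=0$ and $\theta t=t$. Suppose that $|\partial f|\leq|f|+\alpha$ and $|\theta f|\leq|f|+\beta$ for all $f$, where $\beta\geq0$. If $[g,t)=0$, then
$$|\partial g|\leq\alpha+\max\Big(\beta,\frac{|g|+(p-1)\beta}{p}\Big).$$
\end{lemma}
\begin{proof}
By \eqref{norm}, we can write $y+g=\sum_{j=0}^{p-1}y_j^pt^j$ with $y=y_0$. Then $\partial g=-\partial y$ and $y^p=(1-\theta^{p-1})(y+g)$. The first equation gives $|\partial g|\leq|y|+\alpha$. The second gives $p|y|\leq\max(|y|,|g|)+(p-1)\beta$.
\end{proof}

\section{Towers of regular hypersurfaces}
\subsection{Two hypersurfaces and their Picard groups}
Let $t,\psi\in F$ be $p$-independent. We consider two affine hypersurfaces $Z=\Spec O$ over $F$, both given by the equation
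$$\sum_{m=0}^{p-1}a_m^p\,t^m=\psi.$$
For the hypersurface of \emph{type I}, the variables are $a_0,\dots,a_{p-1}$. For that of \emph{type II}, we put $a_0=0$ if $p$ is odd, and $a_0=ta^2$ with a new variable $a$ if $p=2$.

In all cases, $b:=\sum a_m\tau^m\in O[\tau]$ satisfies $b^p=\psi$. For type II, define the additive polynomial
$$f_Z(u):=ub\quad(p\text{ odd}),\qquad f_Z(u):=u^2b+u\tau a\quad(p=2).$$
A direct calculation gives $\Psi(f_Z(u))=u^q\psi$.

\begin{proposition}\label{blocks}
The scheme $Z$ is regular and integral, $F$ is algebraically closed in $F(Z)$, and $t\notin F(Z)^p$. Moreover:\\
(i) For type I, we have $\Pic(Z)=0$, and $\Br(F)\to\Br(F(Z))$ is injective.\\
(ii) For type II, there is an isomorphism
$$\inv\colon\Pic(Z)\to\{v\in F:[v^q\psi,t)=0\},$$
compatible with separable extensions of $F$. If $y\in F(\tau)$ and $\Psi(y)=v^q\psi$, the line bundle attached to $y-f_Z(v)\in R(O)$ has invariant $v$. The kernel of $\Br(F)\to\Br(F(Z))$ consists of the classes $[v^q\psi,t)$ with $v\in F$.
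\end{proposition}
\begin{proof}
Let $F_1:=F(\tau,b)$, a field of degree $p^2$ over $F$, and put $b_i:=\vartheta^ib=\sum m^ia_m\tau^m$. Then $O[\tau]$ is a polynomial ring over $F_1$. The variables are $b_1,\dots,b_{p-1}$ for type I, $b_1,\dots,b_{p-2}$ for type II with $p$ odd, and $a$ for type II with $p=2$. In the last case $b_1=b+ta^2$.

For $f\in F_1$ we have $\vartheta f=\tau\,\partial f/\partial\tau+b_1\,\partial f/\partial b$. As $b_1$ is transcendental over $F_1$, it follows that $F(Z)\cap F_1=F$. This proves the first sentence and shows that $O^\times=F^\times$. By \eqref{samuel}, $\Pic(Z)$ is the quotient of $R(O)$ by the elements $\vartheta z/z$ with $z\in F_1^\times$. Let $\lambda\in R(O)$, so that
\begin{equation}\label{jac}
\lambda^p=\varepsilon(\lambda)=\lambda-\vartheta^{p-1}\lambda.
\end{equation}

\emph{Step 1: type I, and type II with $p$ odd.} Give $b_i$ weight $i$. Then $\vartheta$ raises weights by at most $1$, so \eqref{jac} shows that $\lambda$ has weight at most $1$. Write $\lambda=\lambda_0+\lambda_1b_1$ with $\lambda_i\in F_1$, and put
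$$\omega:=\lambda_0\dlog\tau+\lambda_1db\in\Omega^1_{F_1/F},\qquad h:=\frac{\partial\lambda_0}{\partial b}-\tau\frac{\partial\lambda_1}{\partial\tau}.$$
Thus $d\omega=h\,db\wedge\dlog\tau$. For each variable $a_m$, the $F(\tau)$-linear derivation $\partial/\partial a_m$ commutes with $\varepsilon$ and kills $\lambda^p$. One calculates
$$\partial\lambda/\partial a_m=\vartheta(\tau^m\lambda_1)+\tau^mh.$$
Since $\varepsilon\vartheta=0$, equation \eqref{jac} gives $\varepsilon(\tau^mh)=0$. For type I this holds for all $m$, so $h=0$. For type II it holds for $m\neq0$, so $h\in O\cap F_1=F$, and we put $\inv(\lambda):=-h$.

Suppose that $h=0$. The closed form $\omega$ can be written as $df+c_0\dlog\tau+c_1\dlog b$ with $f\in F_1$ and $c_i\in F$. Then $\lambda=\vartheta f+c_0+c_1b_1/b$. As $b_1/b=\vartheta b/b$ lies in $R(O)$, equation \eqref{jac} becomes
$$\lambda_0^p+\lambda_1^pb_1^p=c_0+c_1(b_1/b)^p.$$
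Hence $c_0=\lambda_0^p$ and $c_1=(b\lambda_1)^p$. This is Cartier's criterion for $\omega$ to be logarithmic, so $\lambda=\vartheta z/z$ for some $z\in F_1^\times$. Conversely, $h=0$ for such $\lambda$.

\emph{Step 2: type II with $p=2$.} Here $\vartheta$ raises the degree in $a$ by at most $2$ and preserves its parity. By \eqref{jac}, $\lambda=\lambda_0+\lambda_1b_1+\mu a$ with $\lambda_i,\mu\in F_1$. The odd part of \eqref{jac} says that $\varepsilon(\mu)=0$. So $\mu/\tau\in O\cap F_1=F$, and we put $\inv(\lambda):=\mu/\tau$. If $\mu=0$, then $\lambda$ comes from the hypersurface of type I, and $\lambda=\vartheta z/z$ by Step 1. The converse is again clear.

\emph{Step 3.} We have shown that $\Pic(Z)=0$ for type I. For type II, we have shown that $\inv$ embeds $\Pic(Z)$ in $F$, and the definitions give $\inv(y-f_Z(v))=v$. This applies over $F\sep$ as well, where $\inv$ is therefore a Galois-equivariant bijection. Now use the exact sequence
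$$0\to\Pic(Z)\to\Pic(Z_{F\sep})^{\mathrm{Gal}(F\sep/F)}\to\Br(F)\to\Br(Z)$$
and the injectivity of $\Br(Z)\to\Br(F(Z))$. This proves (i).

For (ii), let $v\in F$ and choose $y\in F\sep(\tau)$ with $\Psi(y)=v^q\psi$. The conjugates of $y-f_Z(v)$ differ from it by the cocycle $\gamma\mapsto\gamma y-y$ with values in $R(F\sep)$. The image of $v$ in $\Br(F)$ is, up to sign, the boundary of this cocycle, which is $[v^q\psi,t)$.
\end{proof}

\begin{lemma}\label{descent}
Let $Z$ be of type I, let $r\geq q$ be a power of $p$, and let $c\in F$. If $v\in F(Z)$ satisfies $[v^ra_0-c,t)=0$ in $\Br(F(Z))$, then $v\in F$.
\end{lemma}
\begin{proof}
Put $g:=v^ra_0-c$ and $\partial:=\partial/\partial a_0$, so that $\partial g=v^r$. Choose derivations $\theta',\partial'$ of $F$ with $\theta't=t$, $\partial'\psi=1$ and $\theta'\psi=\partial't=0$. The derivation $\theta'+(\sum ma_m^pt^m)\partial'\colon F\to O$ extends to a derivation $\theta$ of $O$ with $\theta a_m=0$.

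Suppose that $v$ has a pole of order $n\geq1$ along a prime divisor of $Z$. Lemma \ref{pole} with $\alpha=\beta=1$ gives $rn\leq2$ or $(p-1)rn\leq2p-1$. Both contradict $r\geq q$. Hence $v\in O$.

The degree in the $a_m$ defines a pole order on $F(Z)$, because $\sum a_m^pt^m$ is irreducible over $F$. For it, Lemma \ref{pole} applies with $\alpha=-1$ and $\beta=p$, and yields $r\deg v+1\leq p$. So $\deg v\leq 0$.
\end{proof}

\subsection{Elementary extensions}
From now on, $k$ is a field with $[k:k^p]\geq p^2$, and we fix $t\in k\setminus k^p$. Let $L$ be a function field over $k$ with $t\notin L^p$. An \emph{elementary extension} of $L$ is either a simple transcendental extension, or the function field of the hypersurface of type I or II attached to some $\psi\in L\setminus L^p(t)$. By Proposition \ref{blocks}, it is a function field over $L$, and hence over $k$.

Our construction needs an element of $k$ which remains independent of $t$ in a weak sense. We have $L^p(t)=L(\tau)^p$. Define $\sigma\colon L^p(t)\to L$ by $\sigma(z^p):=\varepsilon(z)$.

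\begin{definition}
A function field $L$ is \emph{admissible} if $t\notin L^p$ and there are $s\in k$ and $n\geq0$ such that $\sigma^n(s)$ is defined and does not lie in $L^p(t)$.
\end{definition}

If $L/k$ is separable, then $L$ is admissible, with $n=0$. This is the only place where the hypothesis on $k$ enters the construction.

\begin{lemma}\label{admissible}
An elementary extension $L^+$ of an admissible field $L$ is admissible.
\end{lemma}
\begin{proof}
Put $s':=\sigma^n(s)$. We may assume that $L^+$ is of type I or II and that $s'=z^p$ with $z=\sum y_j\tau^j\in L^+(\tau)$. Every derivation of $L$ which kills $t$ and $\psi$ extends to $L^+$, and so kills $s'$. Hence $s'\in L^p(t,\psi)$, which means that $z\in L(\tau,b)$. Since $z\notin L(\tau)$, we have $\partial z/\partial a_1=\tau\,\partial z/\partial b\neq0$. So some $y_j$ is not killed by $\partial/\partial a_1$ and does not lie in $(L^+)^p(t)$. Finally, $y_j=\sigma^{n+1}(st^{-jp^n})$.
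\end{proof}

The next two lemmata will be applied over $k$ and over an intermediate field. We therefore state them for a ground field $k_0\ni t$ and a function field $L/k_0$.

\begin{lemma}\label{derivations}
Let $X$ be a model of $L$, and let $\psi\in L$ be such that $t,\psi$ are $p$-independent. There are derivations $\partial,\theta$ of $L$ with $\partial\psi=1$, $\theta t=t$ and $\partial t=\theta\psi=0$, a dense open $B\subseteq X$, and a constant $c_0$ with the following property. For every separable $F/k_0$, the derivations extend to $LF$, preserve $\Og_{B_F}$, and raise the pole order along each prime divisor of $X_F$ by at most $c_0$.
\end{lemma}
\begin{proof}
The space $\Omega^1_L$ is generated by the differentials of a $p$-basis of $k_0$ and of finitely many further elements, subject to finitely many relations. We can therefore choose $\partial$ and $\theta$ to vanish on a subfield $k_1$ over which $k_0$ is finite. They are then rational sections of the dual of the coherent sheaf $\Omega^1_{X/k_1}$, so their denominators are bounded. Extend the $p$-basis of $k_0$ to one of $F$, and let $\partial$ and $\theta$ kill the new members. The bounds persist because $X_F\to X$ is flat with regular fibres.
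\end{proof}

\begin{lemma}\label{vertical}
Let $L\subseteq L^+$ be a finite tower of elementary extensions, let $X^+\to X$ be a morphism of models, and let $F/k_0$ be separable. Let $\Lambda\subseteq\Pic(X_F)$ be a subgroup, and let $\Lambda^+\subseteq\Pic(X^+_F)$ be a subgroup containing its pull-back. Suppose that $\Cl(X_F)/\Lambda$ is finitely generated. Suppose also that the class group of some dense open subset of the generic fibre of $X_F^+\to X_F$ is finitely generated modulo $\Lambda^+$. Then $\Cl(X^+_F)/\Lambda^+$ is finitely generated.
\end{lemma}
\begin{proof}
Removing finitely many prime divisors changes a class group only by a finitely generated subgroup. So it suffices to find a regular dense open $Y\subseteq X^+$, flat over $X\reg$, such that the fibres of $Y_F\to X_F$ over points of codimension $\leq1$ are integral or empty. Indeed, the kernel of the restriction from $\Pic(Y_F)$ to the generic fibre is then the image of $\Cl(X_F)$.

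This property is stable under shrinking and composition, so we need only treat one extension of type I or II. Take $B$ as in Lemma \ref{derivations}, regular and so small that $t$ and $\psi$ are regular on it. Consider the hypersurface over $B$ given by the same equation. It is flat over $B$, and the derivation $\partial$ shows that it is regular.

Let $z\in B_F$ have codimension $\leq1$. Then $t$ and $\psi$ are not both $p$-th powers in $\kappa(z)$. Otherwise $\mathfrak m_z$ would contain elements $t-x^p$ and $\psi-y^p$, and applying $\theta$ and $\partial$ would show that they are independent in $\mathfrak m_z/\mathfrak m_z^2$. Over an algebraic closure of $\kappa(z)$, the equation of the fibre is the $p$-th power of an irreducible polynomial. The ratios of its coefficients generate a field containing $t$ and $\psi$, so they are not all $p$-th powers in $\kappa(z)$. Hence the equation is irreducible over $\kappa(z)$.
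\end{proof}

\subsection{Rigidity}
By Proposition \ref{blocks}, a hypersurface of type II contributes line bundles indexed by elements $v$ of its base field. The following result forces $v$ to be a constant.

\begin{proposition}\label{rigid}
Let $L$ be admissible, let $\ell\in L[u]$ be an additive polynomial, and let $\Xi\subseteq L$ be finite. There are an additive polynomial $x\in k[u]$, a tower $L\subseteq L^\flat$ of extensions of type I, and an element $\psi\in L^\flat\setminus(L^\flat)^p(t)$ with the following properties.\\
(i) We have $x(u)+\ell(u)-u^q\psi=\Psi(f(u))$ for an additive polynomial $f\in L^\flat(\tau)[u]$.\\
(ii) Let $K$ be a test field, let $c$ lie in the $K$-span of $\Xi$, and let $v\in L^\flat K$. If $[v^q\psi,t)=[c,t)$ in $\Br(L^\flat K)$, then $v\in K$ and $[\ell(v),t)=[c,t)$ in $\Br(LK)$.
\end{proposition}
\begin{proof}
Choose $s$ and $n$ such that $s':=\sigma^n(s)\notin L^p(t)$. Write $\ell=\sum c_eu^{p^e}$. Let $Q=qp^N>\deg\ell$, with $N$ to be chosen below, and put
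$$x(u):=su^{Qp^n},\qquad\psi_0:=s'+\sum_ec_e^{Q/p^e}\notin L^p(t).$$
Starting with $F_0:=L$, let $F_{j+1}$ be the extension of type I of $F_j$ attached to $\psi_j$, and let $\psi_{j+1}$ be its variable $a_0$. The derivation $\partial/\partial a_0$ shows that $\psi_{j+1}\notin F_{j+1}^p(t)$. Put $L^\flat:=F_N$ and $\psi:=\psi_N$.

Write $\equiv$ for congruence modulo the images of additive polynomials under $\Psi$. For $m$ a power of $p$, we have $z^pu^{pm}\equiv\varepsilon(z)u^m$. This gives
$$x(u)\equiv s'u^Q,\qquad s'u^Q+\ell(u)\equiv\psi_0u^Q,\qquad\psi_ju^{Q/p^j}\equiv\psi_{j+1}u^{Q/p^{j+1}},$$
the first two over $L$ and the last over $F_{j+1}$. Part (i) follows.

For (ii), we use Lemma \ref{descent}, Proposition \ref{blocks}(i) and descending induction on $j$. They show that $v\in F_jK$ and that $[\psi_jv^{Q/p^j}-c,t)=0$ in $\Br(F_jK)$. For $j=0$, we find that $v\in LK$ and that $[g,t)=0$ in $\Br(LK)$, where
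$$g:=s'v^Q+\ell(v)-c.$$
Fix a model $X$ of $L$, and apply Lemma \ref{derivations} to $t$ and $s'$. Enlarge $c_0$ so that it also bounds the pole orders of $s'$, of the $c_e$ and of the elements of $\Xi$. This constant is independent of $Q$, $K$, $c$ and $v$. We choose $Q>\deg\ell+4c_0$.

Suppose that $v$ has a pole of order $m\geq1$ along a prime divisor of $X_K$. Then $|g|\leq Qm+c_0$. Moreover, $\partial g=v^Q+\partial(\ell(v)-c)$, and the second term has pole order at most $m\deg\ell+2c_0<Qm$. So $|\partial g|=Qm$, and Lemma \ref{pole} gives $Qm\leq2c_0+Qm/p$. This contradicts the choice of $Q$.

Hence $v\in\Gamma(X_K,\Og)=K$. Finally, $[s'v^Q,t)=[x(v),t)$ comes from $\Br(K)=0$, so $[\ell(v)-c,t)=0$.
\end{proof}

\section{Picard varieties of normal varieties}
\subsection{Pairings}
Let $H$ be a smooth connected algebraic group over $k$, and let $L$ be a function field over $k$.

\begin{definition}
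A \emph{pairing} on $H$ over $L$ consists of an \'etale isogeny $\widetilde H\to H$ over $k$, with kernel $\Gamma$, and a class $\cS\in\Ext^1_L(\widetilde H,\Gm)$ whose restriction to $\Gamma$ comes from $\Ext^1_k(\Gamma,\Gm)$.
\end{definition}

\begin{lemma}\label{pairing}
Let $E:=\widetilde H^0$. For every sufficiently large model $X$ of $L$, the line bundle underlying $\cS|_E$ extends uniquely to a line bundle $\cL$ on $E\times X$ trivialised along $\{0\}\times X$. Its classifying morphism induces a homomorphism $\varphi\colon H\to\Pic_{X/k}$.
\end{lemma}
\begin{proof}
Write the line bundle on $E_L$ as a difference of two effective divisors. By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG}, their closures in $E\times X$ are flat over $X$ once $X$ is large enough. They become Cartier divisors after base change to any discrete valuation ring of $L$, since $E$ is smooth. So their fibres are Cartier divisors, and they are relative Cartier divisors. Twisting by a line bundle from $X$ gives $\cL$.

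The prime divisors of $E\times X$ which miss $E_L$ are those of the form $E\times\Delta$. Hence a rational section of a line bundle which generates it on $E_L$ and along $\{0\}\times X$ generates it everywhere. This proves uniqueness. Applied to $E\times E$, it shows that the multiplicative structure of $\cS$ extends to $\cL$. So $E\to\Pic_{X/k}$ is a homomorphism.

Let $\gamma\in(\Gamma\cap E)(k\sep)$ have order $N$. By assumption, the fibre of $\cS$ over $\gamma$ has a point whose $N$-th power is a constant. This point is a rational section of $\cL_\gamma$ with trivial divisor. Hence the homomorphism factors through $E/(\Gamma\cap E)=H$.
\end{proof}

The uniqueness argument works over any normal base with function field $L$. It shows that $\varphi$ is additive in $\cS$ and vanishes if $\cS$ is defined over $k$. It also shows that $\varphi$ is compatible with homomorphisms in $H$, with enlarging $\widetilde H$ or $L$, and with restriction to the generic fibre over an intermediate function field.

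We call a pairing \emph{complete} if, for every test field $K$, the map $\varphi\colon H(K)\to\Pic(X_K)$ is injective and $\Cl(X_K)/\varphi(H(K))$ is finitely generated. This does not depend on $X$. Note that if $L^+$ is a function field over $L$, pull-back along a morphism of models $X^+\to X$ is injective on Picard schemes, since the direct image of $\Og_{X^+}$ is $\Og_X$.

\begin{proposition}\label{complete}
If the pairing is complete, then $\varphi\colon H\to P(X)$ is an isomorphism.
\end{proposition}
\begin{proof}
Put $P:=P(X)$. Choose a test field $K$ and points $x_1,x_2,\ldots\in P(K)$ such that, for every $m$, the point $(x_1,\dots,x_m)$ is a generic point of $P^m$ over whose residue field $K$ is separable. Since $P(K)/\varphi(H(K))$ is finitely generated, there is a relation $\sum n_ix_i=\varphi(h)$ with $h\in H(K)$ and some $n_i$ prime to $p$.

The homomorphism $\sum n_i\mathrm{pr}_i\colon P^m\to P$ is smooth. So $\varphi(h)$ is a generic point of $P$, and $K$ is separable over its residue field. It follows that $\varphi^*\Omega^1_{P/k}\to\Omega^1_{H/k}$ is injective at $h$. Hence $\varphi$ is smooth and surjective. Its kernel is smooth and has no non-trivial $k\sep$-point, so it is trivial.
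\end{proof}

\subsection{The inductive step}
\begin{proposition}\label{step}
Let $G'\subseteq G''\subseteq G$ be smooth connected groups such that $G/G'$ is unipotent and $U:=G''/G'$ is killed by $p$. Suppose that $G'$ has a complete pairing over an admissible field, whose isogeny is the restriction of an \'etale isogeny onto $G$. Then the same is true of $G''$.
\end{proposition}
\begin{proof}
Let $L$ be the admissible field and $\widetilde G\to G$ the isogeny. Let $\widetilde G'$ and $\widetilde G''$ be the pre-images of $G'$ and $G''$, and let $\cS'\in\Ext^1_L(\widetilde G',\Gm)$ be the given class. Embed $U$ in $\Ga^d$. Then $U$ is cut out by additive polynomials $\Phi_1,\dots,\Phi_e$, and every homomorphism $U\to\Ga$ is the restriction of an additive polynomial \cite[IV, \S3.6]{DG}. Throughout, $K$ denotes an arbitrary test field. All fields constructed below are admissible by Lemma \ref{admissible}.

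\emph{Step 1: the obstruction.} The obstruction to extending $\cS'$ to $\widetilde G''$ is $\xi:=\delta\cS'\in\Ext^2_L(U,\Gm)$. By Proposition \ref{ext}(iii), $\xi$ is the restriction of a sum $\sum[w_j,b_j)$, where the $w_j$ are additive polynomials on $\Ga^d$. After finitely many extensions of type I, all $b_j$ lie in $L^p(t)$, so that $\dlog b_j=\beta_j\dlog t$. By \eqref{brauerforms} and Proposition \ref{ext}(i), we then have $[w_j,b_j)=[\beta_jw_j,t)$.

Now adjoin indeterminates $g_1,\dots,g_e$, call the resulting field $L_0$, and put
$$\ell(u):=\sum_j\beta_jw_j(u)+\sum_lg_l\Phi_l(u)=\sum_{i=1}^d\ell_i(u_i).$$
Here the $\ell_i$ are additive polynomials in one variable. Over $L_0$ we have $\xi=[\ell|_U,t)$. The pairing on $G'$ remains complete over $L_0$, by Proposition \ref{blocks}(i) and Lemma \ref{vertical}. We claim:
\begin{quote}
$(\mathrm A_0)$ If $u\in K^d$ and $[\ell(u),t)=0$ in $\Br(L_0K)$, then $u\in U(K)$.
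\end{quote}
Indeed, suppose that $\Phi_l(u)\neq0$. Apply Lemma \ref{pole} to the degree in $g_l$, with $\partial=\partial/\partial g_l$, $\theta g_l=0$, $\alpha=-1$ and $\beta=0$. It gives the contradiction $0\leq-1+1/p$.

\emph{Step 2: the tower.} For $i=1,\dots,d$ in turn, apply Proposition \ref{rigid} to $L_{i-1}$ and $\ell_i$, with $\Xi$ the set of all coefficients of $\ell$. We obtain $x_i\in k[u]$, a field $L_i^\flat$, and $\psi_i\in L_i^\flat$. Let $Z_i$ be the hypersurface of type II over $L_i^\flat$ attached to $\psi_i$, and let $L_i$ be its function field. We claim:
\begin{quote}
$(\mathrm A_i)$ If $u\in K^d$ and $[\ell(u),t)=0$ in $\Br(L_iK)$, then there is $u'\in U(K)$ with $u'_j=u_j$ for all $j>i$.
\end{quote}
By Proposition \ref{blocks}(ii), the hypothesis implies that $[\ell(u),t)=[v^q\psi_i,t)$ in $\Br(L_i^\flat K)$ for some $v$. By Proposition \ref{rigid}(ii), we have $v\in K$ and $[\ell(u)-\ell_i(v),t)=0$ in $\Br(L_{i-1}K)$. Now apply $(\mathrm A_{i-1})$ to the vector obtained from $u$ by subtracting $v$ from the $i$-th coordinate. This proves $(\mathrm A_i)$ by induction.

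Next, let $v$ be the invariant of a line bundle on $Z_i\otimes L_i^\flat K$. Proposition \ref{rigid}(ii) with $c=0$ shows that $v\in K$ and that $[\ell_i(v),t)=0$ in $\Br(L_{i-1}K)$. From $(\mathrm A_{i-1})$ we deduce:
\begin{quote}
$(\mathrm B_i)$ For every line bundle on $Z_i\otimes L_i^\flat K$, with invariant $v$, there is $u\in U(K)$ with $u_i=v$ and $u_j=0$ for all $j>i$.
\end{quote}

\emph{Step 3: the pairing.} Put $h_i:=x_i+\ell_i\in L_0[u]$. By Proposition \ref{rigid}(i), we have $h_i=\Psi(f_i+f_{Z_i})$ for an additive polynomial $f_i$ over $L_i^\flat(\tau)$. Consider the cover $y^p-y=h_i(u)$ of $\Ga$. Over $Z_i$, it maps to $R$ by the homomorphism
$$(u,y)\mapsto y-f_i(u)-f_{Z_i}(u).$$
Let $\cS_i$ be the pull-back of the extension $D\to R$. It restricts to $\kappa_t$ on $\Z/p$. Thus $\cS_i$ is a pairing on $\Ga$ over $L_i$, with respect to the \emph{ground field} $L_0$. By Proposition \ref{blocks}(ii), the line bundle on $Z_i$ which it attaches to $u$ has invariant $u$.

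Since $\delta\cS'=[\ell,t)$, the class $(\cS',-\kappa_t)$ on $\widetilde G'\times\Z/p$ extends to a class $\cS_0$ on $\widetilde G''\times_UU_\ell$ over $L_0$. Regard $h_i$ as a function of the $i$-th coordinate on $U$, and put $x:=\sum x_i(u_i)$. This function is defined over $k$. Consider the surjection
$$\widetilde G''\times_UU_\ell\times_UU_{h_1}\times_U\dots\times_UU_{h_d}\longrightarrow\widetilde G''\times_UU_x$$
given on the Artin--Schreier coordinates by $(y_0,\dots,y_d)\mapsto y_1+\dots+y_d-y_0$. On $(\Z/p)^{d+1}$, the sum $\cS_0+\cS_1+\dots+\cS_d$ is the pull-back of $\kappa_t$ along this linear form. It therefore splits over the kernel of the surjection, and descends to a class
$$\cS\in\Ext^1_{L_d}(\widetilde G''\times_UU_x,\Gm).$$
This class restricts to $(\cS',\kappa_t)$ on $\widetilde G'\times\Z/p$. So it is a pairing on $G''$ over $L_d$.

\emph{Step 4: completeness.} Choose sufficiently large models $Y_i$ of $L_i$ and $Y_i^\flat$ of $L_i^\flat$ over the ground field $L_0$, with morphisms $Y_i\to Y_i^\flat\to Y_{i-1}$ and $Y_0=\Spec L_0$. We may assume that the generic fibre of $Y_i\to Y_i^\flat$ contains $Z_i$ up to a subset of codimension $\geq2$, so that line bundles can be restricted to $Z_i$. We may also assume that $Y_d$ is the generic fibre of a morphism $X\to X_0$ of sufficiently large $k$-models of $L_d$ and $L_0$.

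Let $\varphi\colon G''\to\Pic_{X/k}$ and $\varphi_i\colon\Ga\to\Pic_{Y_i/L_0}$ be attached to $\cS$ and $\cS_i$, and put $F:=L_0K$. The class $\cS_0$ is defined over $L_0$. Hence, for $g\in G''(K)$ with image $u\in U(K)$,
\begin{equation}\label{sum}
\varphi(g)|_{Y_{d,F}}=\sum_{j=1}^d\varphi_j(u_j)\quad\text{in }\Pic_{Y_d/L_0}(F).
\end{equation}
Suppose that $u_j=0$ for all $j>i$. Then the sum is the pull-back of a point of $\Pic_{Y_i/L_0}(F)$. Its restriction to $Z_i$ has invariant $u_i$, because the terms with $j<i$ come from $Y_{i-1}$.

It follows that $\varphi(g)=0$ implies $u=0$: otherwise take the largest $i$ with $u_i\neq0$. On $G'$, the map $\varphi$ is the pull-back of the map attached to $\cS'$. Hence $\varphi$ is injective on $G''(K)$.

Let $\Lambda_i\subseteq\Pic_{Y_i/L_0}(F)$ be the group of all sums $\sum_{j\leq i}\varphi_j(u_j)$, where $u\in U(K)$ and $u_j=0$ for $j>i$. The map $G''(K)\to U(K)$ is surjective, as $G'$ is smooth. So by \eqref{sum}, each element of $\Lambda_i$ is represented by a line bundle after pull-back to $Y_d$. The obstruction in $\Br(F)$ to being so represented is compatible with pull-back. Hence $\Lambda_i\subseteq\Pic(Y_{i,F})$.

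By $(\mathrm B_i)$, the group $\Lambda_i$ surjects onto $\Pic(Z_i\otimes L_i^\flat K)$. Now apply Lemma \ref{vertical} over $L_0$, first to the steps of type I between $Y_{i-1}$ and $Y_i^\flat$, and then to $Y_i\to Y_i^\flat$. By induction on $i$, the group $\Cl(Y_{i,F})/\Lambda_i$ is finitely generated.

Finally, $\Lambda_d$ is the image of $\varphi(G''(K))$. We apply Lemma \ref{vertical} over $k$ to $X\to X_0$, using the completeness of the pairing on $G'$. This shows that $\Cl(X_K)/\varphi(G''(K))$ is finitely generated.

\emph{Step 5: extending the isogeny.} By Lemma \ref{witt}, there is $w\colon G/G'\to W_n$ whose restriction to $U$ is $V^{n-1}x^{p^m}$ for some $m$. The restriction of $\widetilde G\times_GG_w$ to $G''$ is the push-out of $\widetilde G''\times_UU_x$ along $\Z/p\to\Z/p^n$. Since $\kappa_t$ extends to $\Z/p^n$, the pairing $\cS$ extends to this push-out. The identity component is unchanged, and so is $\varphi$.
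\end{proof}

\subsection{The classification}
\begin{theorem}[Theorem \ref{mainInt}]\label{main}
Let $[k:k^p]\geq p^2$. If $X$ is a normal projective $k$-scheme with $\Gamma(X,\Og_X)=k$, then $P(X)$ contains no non-trivial torus. Conversely, every smooth connected commutative group $G$ without non-trivial tori has a complete pairing over an admissible field $L$. In particular, $G\cong P(X)$ for every sufficiently large model $X$ of $L$.
\end{theorem}
\begin{proof}
For the first claim we may assume that $k$ is separably closed. Let $f\colon\Gm\to\Pic_{X/k}$ be a homomorphism. Its obstruction in $\Br(\Gm)$ dies on $\Gm\times X$, so it is killed by the degree $n$ of a closed point of $X$. Hence $nf$ is given by a line bundle on $\Gm\times X$. As $X$ is normal, this bundle comes from $X$. So $nf=0$, and therefore $f=0$.

Conversely, suppose that $G$ has no non-trivial torus. The same holds over $\overline k$ \cite[Lemma C.4.4]{CGP}, where $G$ is therefore an extension of an Abelian variety by a unipotent group. For large $n$, it follows that $A:=p^nG$ is an Abelian variety and that $G/A$ is unipotent.

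The Poincar\'e bundle defines a pairing on $A$ over $k(A^\vee)$, with trivial isogeny. This field is separable over $k$ and hence admissible. The pairing is complete, because $\Pic(A^\vee_K)/A(K)$ is a N\'eron--Severi group. Now apply Proposition \ref{step} along the filtration
$$A=p^nG\subseteq p^{n-1}G\subseteq\dots\subseteq G.$$
We obtain a complete pairing on $G$, and Proposition \ref{complete} concludes the proof.
\end{proof}

\section{Jacobians of regular curves and their N\'eron models}
\subsection{Restriction to curves}
We continue to assume that $[k:k^p]\geq p^2$. In particular, $k$ is infinite.

\begin{lemma}\label{bertini}
Let $X$ be a model of dimension $\geq1$, and let $\varphi\colon G\to\Pic_{X/k}$ be a closed immersion attached to a pairing. Let $\Sigma\subseteq X\reg$ be a finite set of closed points. There is a regular projective curve $C\subseteq X$ containing $\Sigma$, with $\Gamma(C,\Og_C)=k$, such that $G\to\Pic_{C/k}$ is a closed immersion.
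\end{lemma}
\begin{proof}
Suppose that $\dim X\geq2$. Let $Y$ be a general hypersurface section of large degree $m$ through $\Sigma$. It is regular at the points of $\Sigma$, and normal elsewhere by Bertini's theorem for normality over infinite fields (\cite{Sei}; see also \cite[Section 3.4]{FOV}).

The line bundles $\mathcal N$ in $\varphi(G(k\sep))$ form a bounded family. By the lemma of Enriques--Severi--Zariski, we may assume that $H^1(X_{k\sep},\mathcal N(-m))=0$ for all of them. Taking $\mathcal N=\Og$, we find that $\Gamma(Y,\Og_Y)=k$ and that $H^1(X,\Og_X)\to H^1(Y,\Og_Y)$ is injective. If $\mathcal N$ is trivial on $Y$, then it has a non-zero section. Being numerically trivial, it is then trivial.

So the kernel of $G\to\Pic_{Y/k}$ has trivial Lie algebra and no non-trivial $k\sep$-point. Hence it is trivial. We conclude by induction on $\dim X$.
\end{proof}

\begin{lemma}\label{points}
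Suppose that $[k:k^p]<\infty$, and let $X$ be a model. There is a finite set $\Sigma\subseteq X\reg$ of closed points such that the map
$$H^0(X\reg,\Omega^i)\to\prod_{z\in\Sigma}\Omega^i_{\kappa(z)}$$
is injective for $i=1,2$.
\end{lemma}
\begin{proof}
The source is a finite-dimensional $k$-vector space, since $X$ is normal and projective and $\Omega^i$ is locally free of finite rank on $X\reg$. So it suffices to detect a single non-zero $i$-form $\zeta$ at some closed point.

We do this on any regular integral $k$-scheme $Y$ of finite type, by induction on $\dim Y$. If $\dim Y\geq1$, then $\Omega^1_Y$ has rank at least $3$, and it is generically spanned by differentials of functions transcendental over $k$. For one such function $x$ we have $dx\wedge\zeta\neq0$. Shrink $Y$ so that $x$ is regular and $dx\wedge\zeta$ vanishes nowhere. For suitable $c\in k$, the divisor $x=c^p$ is non-empty. It is regular, and its sheaf of differentials is the restriction of $\Omega^1_Y/\langle dx\rangle$. Hence $\zeta$ is non-zero on each of its components.
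\end{proof}

\begin{theorem}[Theorem \ref{curvesInt}]\label{curves}
A smooth connected commutative group $G$ is a closed subgroup of $\Pic^0_{C/k}$, for some regular projective curve $C$ with $\Gamma(C,\Og_C)=k$, if and only if it contains no non-trivial torus. If moreover $[k:k^p]<\infty$ and $\Hom(\Ga,G)=0$, one can arrange that $\Hom(\Ga,\Pic^0_{C/k})=0$.
\end{theorem}
\begin{proof}
Necessity is contained in Theorem \ref{main}. For sufficiency, take $L$ and $X$ from that theorem. After adjoining a variable to $L$ if necessary, we have $\dim X\geq1$, and Lemma \ref{bertini} provides $C$.

For the last claim, choose $C$ to contain the set $\Sigma$ from Lemma \ref{points}. The sheaves $\Omega^i_C$ are locally free. So a form in $H^0(X\reg,\Omega^i)$, with $i=1,2$, which vanishes in $\Omega^i_{k(C)}$ vanishes at the points of $\Sigma$, and is therefore zero.

Let $f\colon\Ga\to\Pic^0_{C/k}$ be a homomorphism. Its obstruction $\alpha\in\Br(k[u])$ is primitive, is killed by $p$, and dies in $\Br(k(C)[u])$. If $\alpha=0$, then $f$ is given by a line bundle on $\A^1\times C$. Since $C$ is regular, this implies $f=0$. So it suffices to prove that $\alpha=0$.

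\emph{Step 1: $\alpha$ dies in $\Br(L[u])$.} By Proposition \ref{ext}(ii), $\alpha$ is represented by a form $\omega=\sum_{e=0}^nu^{p^e}\eta_e$ with $\eta_e\in\Omega^1_k$. Let $M$ be a field containing $k$. Comparing degrees, a closed solution of $(1-\Car)\theta=\omega$ over $M$ must have positive-degree part $\sum u^{p^e}\xi_e$, where
$$\xi_n=\eta_n,\qquad\xi_e=\eta_e+\Car\xi_{e+1}.$$
So by \eqref{brauerforms}, $\alpha$ dies in $\Br(M[u])$ if and only if the successive forms $\xi_n,\dots,\xi_1$ are closed and $\xi_0=0$.

These conditions hold for $M=k(C)$. We carry out the same recursion on $X\reg$, which is possible as long as the forms are closed. The operator $\Car$ preserves regular forms and commutes with restriction. At each stage $e\geq1$, the global form $d\xi_e$ therefore vanishes on $C$, and so vanishes on $X\reg$. The same applies to $\xi_0$. Hence the conditions hold for $M=L$.

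\emph{Step 2: $\alpha=0$.} Write $\alpha=\sum_{j=1}^m[x_j,b_j)=\delta\kappa$ in $\Ext^2_k(\Ga,\Gm)$. Here $\kappa$ is a class on the kernel $\Gamma=(\Z/p)^m$ of an \'etale isogeny $\widetilde H\to\Ga$. By Step 1 and Proposition \ref{ext}(i), $\kappa$ extends to a class $\cS$ on $\widetilde H_L$. This is a pairing on $\Ga$ over $L$. For a large model $X'$, it induces a homomorphism $\Ga\to P(X')\cong G$, which is zero by assumption.

The line bundle $\cL$ on $E\times X'$ from Lemma \ref{pairing} therefore comes from $E=\widetilde H^0$. So does its multiplicative structure, since $\Gamma(X',\Og_{X'})=k$. Thus $\cS|_E$ is defined over $k$. Its restriction to $\Gamma\cap E$ agrees with $\kappa$ over $L$. It does so over $k$ as well, because $k^\times/k^{\times p}\to L^\times/L^{\times p}$ is injective. Hence $\alpha=\delta(\kappa|_{\Gamma\cap E})=0$.
\end{proof}

\subsection{N\'eron lft-models}
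\begin{corollary}[Corollary \ref{neronInt}]\label{neron}
Let $S$ be a connected excellent Dedekind scheme of characteristic $p$ with infinitely many closed points, whose function field $k$ satisfies $p<[k:k^p]<\infty$. There is a regular projective curve $C$ over $k$ such that $\Pic^0_{C/k}$ contains no $\Ga$, has a N\'eron lft-model over each local ring of $S$, and has no N\'eron lft-model over $S$.
\end{corollary}
\begin{proof}
The residue fields of $S$ at closed points are imperfect \cite[Lemma 2.1]{Ov2}. By \cite[Theorem 1.2]{OS}, there is therefore a smooth connected unipotent group $G$ over $k$ with $\Hom(\Ga,G)=0$ which has no N\'eron lft-model over $S$. By Theorem \ref{curves}, $G$ is a closed subgroup of the Jacobian $J$ of a regular projective curve, with $\Hom(\Ga,J)=0$.

Over an excellent discrete valuation ring, a smooth commutative group without $\Ga$ has a N\'eron lft-model \cite[Chapter 10.2, Theorem 2]{BLR}. This gives the local claim. A smooth closed subgroup of a group with a N\'eron lft-model over $S$ has one as well \cite[Chapter 10.1, Proposition 4]{BLR}. So $J$ has none.
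\end{proof}

\noindent\textbf{Remark.} The assumption $[k:k^p]>p$ is necessary, by \cite{Ov2}. By \cite[Theorem 1.3]{Ov1}, the curve $C$ is not geometrically reduced.

\subsection{Some open questions}
Our varieties are normal and of large dimension. By Theorem \ref{main}, resolution of singularities would allow us to make them regular. We have also only determined the smooth part of $\Pic^0_{X/k}$.

\medskip
\noindent\textbf{Question 1.} \emph{Let $[k:k^p]\geq p^2$. Is every smooth connected commutative group without tori isomorphic to $\Pic^0_{X/k}$ for a regular projective surface $X$?}

\medskip
\noindent Together with the classical case of perfect fields, Theorem \ref{mainInt} leaves exactly one degree of imperfection untreated. There, Proposition \ref{known} gives a necessary condition, and we do not know what further conditions are needed.

\medskip
\noindent\textbf{Question 2.} \emph{Let $[k:k^p]=p$. Which smooth connected commutative groups without unirational subgroups are Picard varieties of normal projective $k$-schemes $X$ with $\Gamma(X,\Og_X)=k$?}

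\end{document}
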